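\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bfT}{{\mathbf T}}
\newcommand{\bfV}{{\mathbf V}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Lifts and models for tetrablock contractions]
{A direct construction of lifts and functional models for tetrablock contractions}
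\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Hilbert space contraction $T$ has an essentially unique minimal isometric
lift $V$, and the functional models for $T$ are concrete descriptions of this
lift. Ball and Sau extended this picture to commuting triples $(A,B,T)$ having
the tetrablock as a spectral set. We give a short proof of their theorem. The
matrix entries of the lift of $A$ with respect to the vectors $V^nh$ can be
written down in advance, and positivity of the Poisson kernel shows that they
define an operator of numerical radius at most one. From this operator we obtain
(i) the existence and uniqueness of the pseudo-commutative tetrablock-isometric
lift, (ii) the fundamental operators, the canonical tetrablock unitary and the
functional model, (iii) the criterion for the lift to be a tetrablock isometry,
and (iv) the complete set of unitary invariants. The proofs assume no earlier
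result about tetrablock contractions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\bC^d$ with polynomially convex closure. A
commuting tuple $\bfT$ of Hilbert space operators is an
{\em $\Omega$-contraction} if $\|p(\bfT)\|\le\sup_\Omega|p|$ for every
polynomial $p$. The basic examples are the {\em $\Omega$-unitaries}, which are
the commuting normal tuples with joint spectrum in the distinguished boundary
$b\Omega$, and their restrictions to invariant subspaces, the
{\em $\Omega$-isometries}. The rational dilation problem asks whether every
$\Omega$-contraction lifts to an $\Omega$-isometry. The answer is yes for the
disk \cite{NF}, the bidisk \cite{Ando} and the symmetrized bidisk \cite{AY}, and
no for the tridisk \cite{Parrott}.

Our concern is the {\em tetrablock} of Abouhajar, White and Young \cite{AWY},
$$
\bE=\{(x_{11},x_{22},\det X)\colon X=[x_{ij}]\in\bC^{2\times2},\ \|X\|<1\}.
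$$
Bhattacharyya \cite{Bh} attached to each tetrablock contraction $(A,B,T)$ a pair
of {\em fundamental operators}, and built a tetrablock-isometric lift when these
satisfy two commutation relations. Bhattacharyya and Sau \cite{BhS} proved a
uniqueness theorem in that case. Sau \cite{Sau} found a functional model and
unitary invariants when $T^{*n}\to0$ strongly; for related models see Bisai and
Pal \cite{BP}. According to a recent preprint of Mandal and Ray \cite{MR},
rational dilation fails for $\bE$, so a theory covering all tetrablock
contractions needs a weaker notion of lift.

Such a theory was given by Ball and Sau \cite{BS}. Their main theorem
\cite[Theorem 3.1]{BS} says that the minimal isometric lift $V$ of $T$ can be
completed in exactly one way to a {\em pseudo-commutative} lift $(V_1,V_2,V)$ of
$(A,B,T)$. Here $V_1$ and $V_2$ commute with $V$ and $V_2=V_1^*V$, but $V_1$ need
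not commute with $V_2$. The theorem also gives the lift in functional form and
decides when it is a tetrablock isometry. It leads to a model of Sz.-Nagy--Foias
type and a complete set of unitary invariants
\cite[Theorems 3.2, 4.5 and 4.7]{BS}. We reprove all of these results.

The proof in \cite{BS} assembles the lift from parts, each with its own theory.
The fundamental operators come from a family of rational functions on $\bE$ and
a lemma of \cite{BPS} based on the operator Fej\'er--Riesz theorem. A second
system of equations for these operators, with a separate uniqueness proof, is
needed to verify the lifting property and to identify the lift. The unitary part
is constructed independently, using a characterization of tetrablock isometries
from \cite{Bh}, a Wold decomposition for triples and an extension theorem.
Contractivity in the commutative case rests on spectral radius estimates and
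Stampfli's theorem on hyponormal operators. The other treatments known to us also
begin with the fundamental operators. These include the lifting theorem for the
Agler--Young class \cite{BSY} and the recent work on related domains in
\cite{KNPP,GMPP}.

We begin with the lift. Its defining relations force the value of
$\ip{V_1V^mh}{V^ng}$ for all $h,g$ in the original space, which proves
uniqueness. For existence we need only show that these values define a bounded
form, and this comes down to the inequality $|a|\le1$ for $(a,b,t)\in b\bE$. The
fundamental operators and the canonical tetrablock unitary are then restrictions
of the lift or of its adjoint, and none of the auxiliary theorems just listed has
to be proved first.

The tools are classical. Representing measures obtained from the Hahn--Banach
theorem have long been used for spectral sets (see e.g.\ \cite{Lebow}). The
Poisson kernel argument is modeled on Sz.-Nagy's proof of the dilation theorem by
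positive definite functions \cite[Section I.8]{NF}. Passing from a dominated form
to an operator on the dilation space is the idea behind Arveson's Radon--Nikodym
theorem \cite[Theorem 1.4.2]{Arv}. Two algebraic observations that we use appear
for commuting lifts in \cite{BhS}: commutativity forces normality, and the
fundamental operators can be recovered from the adjoint of the lift. What is
contributed here is the direct construction of $V_1$ and the resulting proof.

Section 2 contains the definitions and the construction of the lift. Section 3
puts the lift in functional form and completes the proof of the main theorem
(Theorem \ref{T:main}). Section 4 treats the unitary invariants.

\section{Tetrablock contractions and their lifts}

All Hilbert spaces are complex and all operators are bounded. We write
$[X,Y]=XY-YX$, and $\nu(X)=\sup_{\|x\|\le1}|\ip{Xx}{x}|$ for the numerical
radius. Recall that $\|X\|=\nu(X)$ when $X$ is normal.

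\subsection{Tetrablock contractions, unitaries and isometries}
The closure of $\bE$ is polynomially convex \cite{AWY}, so the definitions in the
Introduction agree with those that use rational functions. By
\cite[Theorem 7.1]{AWY}, the distinguished boundary is
\begin{equation}\label{bE}
b\bE=\{(a,b,t)\in\bC^3\colon |a|\le1,\ |t|=1,\ b=\overline a\,t\}.
\end{equation}
Thus a commuting triple $(A,B,T)$ is a \textbf{tetrablock contraction} if and
only if
\begin{equation}\label{vN}
\|p(A,B,T)\|\le\max_{b\bE}|p|\quad\text{for all polynomials }p.
\end{equation}
In particular $A$, $B$ and $T$ are contractions. By \eqref{bE} and the spectral
theorem, the \textbf{tetrablock unitaries} are exactly the triples
\begin{equation}\label{Eunitary}
(N,N^*U,U),\quad U\text{ unitary},\quad N\text{ a normal contraction},\quad NU=UN.
\end{equation}
The restriction of such a triple to a joint invariant subspace is a
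\textbf{(strict) tetrablock isometry}.

\subsection{Pseudo-commutative tetrablock isometries}
The following terms are from \cite{BS}.

\begin{definition}\label{D:pc}
A triple $(V_1,V_2,V)$ on $\cK$ is a \textbf{pseudo-commutative tetrablock
isometry} if $V$ is an isometry, $V_1$ and $V_2$ commute with $V$, and
\begin{equation}\label{pc}
V_2=V_1^*V,\qquad V_1=V_2^*V.
\end{equation}
It is \textbf{semi-strict} if, in addition, its restriction to the joint
invariant subspace $\bigcap_{n\ge0}V^n\cK$ is a tetrablock unitary.
\end{definition}

The triple \eqref{Eunitary} satisfies \eqref{pc}, and these relations pass to
restrictions. Hence every strict tetrablock isometry is pseudo-commutative. The
triples that occur in the models are the following.

\begin{lemma}\label{L:pencil}
Let $G_1,G_2$ be operators on $\cE$ and let $(R,S,W)$ be a tetrablock unitary on
$\cF$. Then
\begin{equation}\label{pencil}
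(V_1,V_2,V)=\big(M_{G_1^*+zG_2}\oplus R,\ M_{G_2^*+zG_1}\oplus S,\ M_z\oplus W\big)
\end{equation}
is a semi-strict tetrablock isometry on $\cK=H^2(\cE)\oplus\cF$. If
$\nu(V_1)\le1$, then it is strict if and only if
\begin{equation}\label{com}
[G_1,G_2]=0,\qquad [G_1^*,G_1]=[G_2^*,G_2].
\end{equation}
\end{lemma}

\begin{proof}
On $L^2(\cE)\oplus\cF$ put $N=M_{G_1^*+\zeta G_2}\oplus R$ and
$U=M_\zeta\oplus W$, where $\zeta$ is the variable on the unit circle $\bT$. Then
$N$ commutes with the unitary $U$, and $N^*U=M_{G_2^*+\zeta G_1}\oplus S$. So
$(N,N^*U,U)$ is pseudo-commutative, and hence so is its restriction
\eqref{pencil}. The latter is semi-strict because $\bigcap_nV^n\cK=\cF$. Next,
\begin{multline*}
[G_1^*+zG_2,\ G_2^*+zG_1]\\
=-[G_1,G_2]^*+z\big([G_1^*,G_1]-[G_2^*,G_2]\big)-z^2[G_1,G_2].
\end{multline*}
If \eqref{pencil} is strict, then $V_1$ and $V_2$ commute, and \eqref{com}
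follows. Conversely, if \eqref{com} holds, then
$0=[N,N^*U]=[N,N^*]U$, so $N$ is normal. The vectors $U^{-n}x$ with $x\in\cK$ and
$n\ge0$ are dense in $L^2(\cE)\oplus\cF$, and
$\ip{NU^{-n}x}{U^{-n}x}=\ip{V_1x}{x}$. Therefore $\|N\|=\nu(N)\le1$, and
$(N,N^*U,U)$ is a tetrablock unitary.
\end{proof}

\subsection{Construction of the lift}
A triple $(V_1,V_2,V)$ on $\cK$ is a \textbf{lift} of a triple $(A,B,T)$ on
$\cH$, with respect to an isometry $\Pi\colon\cH\to\cK$, if
\begin{equation}\label{lift}
V_1^*\Pi=\Pi A^*,\qquad V_2^*\Pi=\Pi B^*,\qquad V^*\Pi=\Pi T^*.
\end{equation}
An isometry $V$ satisfying the last relation is a \textbf{minimal isometric
lift} of $T$ if $\cK=\bigvee_{n\ge0}V^n\Pi\cH$. Every contraction has one, and
any two are unitarily equivalent by a unitary that carries one embedding to the
other \cite[Section I.4]{NF}.

In this subsection $V$ is a minimal isometric lift of $T$, and we identify $\cH$
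with $\Pi\cH$. Define two sequences of operators on $\cH$, indexed by $\bZ$, by
$$
T_k=T^k,\quad T_{-k}=T^{*k},\qquad C_k=AT^k,\quad C_{-k-1}=(BT^k)^*\qquad(k\ge0).
$$
Since $V$ is an isometry with $V^*|_\cH=T^*$, we have
\begin{equation}\label{gram}
\ip{V^mh}{V^ng}=\ip{T_{m-n}h}{g}\qquad(h,g\in\cH,\ m,n\ge0).
\end{equation}
The sequence $C_k$ plays the same role for $V_1$.

\begin{lemma}\label{L:unique}
Let $A,B$ be any operators on $\cH$. If $(V_1,V_2,V)$ is a pseudo-commutative
tetrablock isometry that lifts $(A,B,T)$, then
\begin{equation}\label{entries}
\ip{V_1V^mh}{V^ng}=\ip{C_{m-n}h}{g}\qquad(h,g\in\cH,\ m,n\ge0).
\end{equation}
In particular, there is at most one such pair $(V_1,V_2)$.
\end{lemma}

\begin{proof}
If $k=m-n\ge0$, the left side of \eqref{entries} is
$\ip{V_1V^kh}{g}=\ip{AT^kh}{g}$. If $k=n-m-1\ge0$, it is
$$
\ip{h}{V_1^*V^{k+1}g}=\ip{h}{V_2V^kg}=\ip{h}{BT^kg}.
$$
By minimality \eqref{entries} determines $V_1$, and hence also $V_2=V_1^*V$.
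\end{proof}

We want to use \eqref{entries} as the definition of $V_1$. The next estimate
allows this, and it is the only step that needs the inequality \eqref{vN}.

\begin{lemma}\label{L:estimate}
If $(A,B,T)$ is a tetrablock contraction, then for every finitely supported
sequence $(h_m)_{m\ge0}$ in $\cH$,
\begin{equation}\label{estimate}
\Big|\sum_{m,n}\ip{C_{m-n}h_m}{h_n}\Big|\le\Big\|\sum_mV^mh_m\Big\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $h\in\cH$. By \eqref{vN}, $p|_{b\bE}\mapsto\ip{p(A,B,T)h}{h}$ is a
well-defined functional on a subspace of $C(b\bE)$, whose norm equals its value
$\|h\|^2$ at the function $1$. By the Hahn--Banach and Riesz theorems it is
represented by a measure $\mu_h$ on $b\bE$ whose total variation equals its total
mass. Such a measure is positive. On $b\bE$ we have $t^{-k}=\overline{t^k}$ and
$at^{-k-1}=\overline{bt^k}$, and therefore
$$
\ip{T_kh}{h}=\int t^k\,d\mu_h,\qquad \ip{C_kh}{h}=\int at^k\,d\mu_h
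\qquad\text{for all }k\in\bZ.
$$
For $0<r<1$ the Poisson kernel $P_r(w)=\sum_{k\in\bZ}r^{|k|}w^k$ is positive on
$\bT$. Since $|a|\le1$, we have
$\big|\int aP_r(\overline\zeta t)\,d\mu_h\big|\le\int P_r(\overline\zeta t)\,d\mu_h$
for $\zeta\in\bT$, that is,
$$
\Big|\sum_{k\in\bZ}r^{|k|}\zeta^{-k}\ip{C_kh}{h}\Big|
\le\sum_{k\in\bZ}r^{|k|}\zeta^{-k}\ip{T_kh}{h}.
$$
This holds for every $h\in\cH$ and every $\zeta\in\bT$. Substitute
$h=\sum_m\zeta^mh_m$ and integrate over $\bT$. Both series converge uniformly in
$\zeta$, so
$$
\Big|\sum_{m,n}r^{|m-n|}\ip{C_{m-n}h_m}{h_n}\Big|
\le\sum_{m,n}r^{|m-n|}\ip{T_{m-n}h_m}{h_n}.
$$
Now let $r\to1$ and use \eqref{gram}.
\end{proof}

\begin{thm}\label{T:lift}
Let $(A,B,T)$ be a tetrablock contraction and let $V$ be a minimal isometric lift
of $T$. There is exactly one pair $(V_1,V_2)$ such that $(V_1,V_2,V)$ is a
pseudo-commutative tetrablock isometry that lifts $(A,B,T)$. Moreover
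$\nu(V_1)\le1$.
\end{thm}

\begin{proof}
Uniqueness is Lemma \ref{L:unique}. For finitely supported sequences $x=(h_m)$
and $y=(g_n)$ in $\cH$, put
$$
Lx=\sum_mV^mh_m,\qquad \beta(x,y)=\sum_{m,n}\ip{C_{m-n}h_m}{g_n}.
$$
By \eqref{estimate} and polarization, $|\beta(x,y)|\le\|Lx\|^2+\|Ly\|^2$.
Replacing $(x,y)$ by $(sx,s^{-1}y)$ and taking the infimum over $s>0$ gives
$|\beta(x,y)|\le2\|Lx\|\,\|Ly\|$. Since $L$ has dense range in $\cK$, there is an
operator $V_1$ on $\cK$ with $\ip{V_1Lx}{Ly}=\beta(x,y)$. Thus \eqref{entries}
holds, and \eqref{estimate} says that $\nu(V_1)\le1$.

The right side of \eqref{entries} is unchanged when $m$ and $n$ both increase by
one, so $V^*V_1V=V_1$. Put $V_2=V_1^*V$. Then $V_2^*V=V^*V_1V=V_1$, which gives
\eqref{pc}. For $h,g\in\cH$ and $n\ge0$, \eqref{entries} and \eqref{gram} give
\begin{align*}
\ip{V^nh}{V_1^*g}&=\ip{AT^nh}{g}=\ip{V^nh}{A^*g},\\
\ip{V_2^*g}{V^nh}&=\ip{V_1g}{V^{n+1}h}=\ip{g}{BT^nh}=\ip{B^*g}{V^nh}.
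\end{align*}
By minimality, $V_1^*|_\cH=A^*$ and $V_2^*|_\cH=B^*$.

Finally, \eqref{pc} implies $V^*V_i^*V=V_i^*$ for $i=1,2$, so $[V^*,V_i^*]$
vanishes on $V\cK$. It also vanishes on $\cH$, because $A$ and $B$ commute with
$T$. These two subspaces span a dense subspace of $\cK$, so $V_i$ commutes
with $V$.
\end{proof}

\section{The lift in functional-model coordinates}

We now evaluate the lift of Theorem \ref{T:lift} in two standard realizations of
$V$. For a contraction $T$ we write $D_T=(I-T^*T)^{1/2}$ and
$\cD_T=\overline{\Ran}\,D_T$.

\subsection{The model of Douglas type}
Let $Q$ be the positive square root of the strong limit of $T^nT^{*n}$. The rule
$Qh\mapsto QT^*h$ defines an isometry on $\overline{\Ran}\,Q$. Let $W_D^*$, acting
on $\cQ$, be its minimal unitary extension, so that
\begin{equation}\label{Qspace}
W_D^*Q=QT^*,\qquad \cQ=\bigvee_{n\ge0}W_D^nQ\cH .
\end{equation}
Douglas \cite{Douglas} showed that $V_D=M_z\oplus W_D$ on
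$\cK_D=H^2(\cD_{T^*})\oplus\cQ$ is a minimal isometric lift of $T$ with respect
to the isometry
$$
\Pi_Dh=\Big(\sum_{n\ge0}z^nD_{T^*}T^{*n}h\Big)\oplus Qh .
$$

The model for a tetrablock contraction $(A,B,T)$ involves two further objects.
The \textbf{fundamental operators} of $(A^*,B^*,T^*)$ are operators $G_1,G_2$ on
$\cD_{T^*}$ such that
\begin{equation}\label{fund}
A^*-BT^*=D_{T^*}G_1D_{T^*},\qquad B^*-AT^*=D_{T^*}G_2D_{T^*}.
\end{equation}
The \textbf{canonical tetrablock unitary} of $(A,B,T)$ is a tetrablock unitary
$(R_D,S_D,W_D)$ on $\cQ$, with $W_D$ as above, such that
\begin{equation}\label{canon}
R_D^*Q=QA^*,\qquad S_D^*Q=QB^*.
\end{equation}
Each is unique if it exists: the first because $\Ran D_{T^*}$ is dense in
$\cD_{T^*}$, and the second by \eqref{Qspace}, since $R_D^*$ and $S_D^*$ commute
with $W_D$. Their existence is part of what we prove.

\begin{thm}[{Ball--Sau \cite[Theorem 3.1]{BS}}]\label{T:main}
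Let $(A,B,T)$ be a tetrablock contraction and let $V$ be a minimal isometric lift
of $T$. Then the fundamental operators $G_1,G_2$ of $(A^*,B^*,T^*)$ and the
canonical tetrablock unitary $(R_D,S_D,W_D)$ exist, and the following hold.
\begin{enumerate}
\item There is exactly one pair $(V_1,V_2)$ such that $(V_1,V_2,V)$ is a
pseudo-commutative tetrablock isometry that lifts $(A,B,T)$. This lift is
semi-strict.

\item The triple $(A,B,T)$ lifts to a strict tetrablock isometry with third entry
$V$ if and only if $G_1,G_2$ satisfy \eqref{com}. Such a lift is necessarily the
one in {\rm(1)}.

\item For $V=V_D$ with the embedding $\Pi_D$, the lift in {\rm(1)} is
\begin{equation}\label{Dmodel}
\big(M_{G_1^*+zG_2}\oplus R_D,\ M_{G_2^*+zG_1}\oplus S_D,\ M_z\oplus W_D\big).
\end{equation}
In particular, $(A,B,T)$ is unitarily equivalent to the compression of
\eqref{Dmodel} to $\Ran\Pi_D$.
\end{enumerate}
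\end{thm}

\begin{proof}
By uniqueness of the minimal isometric lift we may take $V=V_D$ and $\Pi=\Pi_D$.
Let $(V_1,V_2)$ be the pair from Theorem \ref{T:lift}.

\smallskip
\noindent{\em The fundamental operators.}
The space $\ker V^*$ consists of the constant functions in $H^2(\cD_{T^*})$, and
we identify it with $\cD_{T^*}$. The projection onto it is $P=I-VV^*$, and
$P\Pi_D=D_{T^*}$. Since $V_i^*$ commutes with $V^*$, it leaves $\ker V^*$
invariant. Define
$$
G_i=V_i^*|_{\ker V^*}\qquad(i=1,2).
$$
By \eqref{pc},
$$
PG_1P=V_1^*(I-VV^*)=V_1^*-V_2V^*.
$$
Multiplying by $\Pi_D^*$ on the left and $\Pi_D$ on the right, and using
\eqref{lift}, we get $D_{T^*}G_1D_{T^*}=A^*-BT^*$. Exchanging the indices gives
the other equation in \eqref{fund}.

\smallskip
\noindent{\em The shift part.}
By \eqref{pc} we have $V^*V_1=V_2^*$. Hence, for $e\in\ker V^*$,
$$
V_1e=PV_1e+VV^*V_1e=G_1^*e+zG_2e .
$$
As $V_1$ commutes with $V$, it agrees with $M_{G_1^*+zG_2}$ on polynomials, and
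so on all of $H^2(\cD_{T^*})$. In the same way $V_2$ agrees there with
$M_{G_2^*+zG_1}$.

\smallskip
\noindent{\em The unitary part.}
The space $\cQ=\bigcap_nV^n\cK_D$ is invariant under $V_1$ and $V_2$. Define
$$
R_D=V_1|_\cQ,\qquad S_D=V_2|_\cQ .
$$
The lift now has the form \eqref{Dmodel}. Thus $R_D$ and $S_D$ commute with the
unitary $W_D$, as do their adjoints. Also $S_D=R_D^*W_D$ by \eqref{pc}, and the
$\cQ$-components of \eqref{lift} give \eqref{canon}. Consequently
$$
[R_D^*,S_D^*]\,W_D^nQh=W_D^nQ\,[A^*,B^*]h=0\qquad(h\in\cH,\ n\ge0).
$$
By \eqref{Qspace}, $0=[R_D,S_D]=[R_D,R_D^*]W_D$. So $R_D$ is normal, and
$\|R_D\|=\nu(R_D)\le\nu(V_1)\le1$. By \eqref{Eunitary}, $(R_D,S_D,W_D)$ is a
tetrablock unitary. This proves the existence assertions, together with (1)
and (3).

\smallskip
\noindent{\em Strictness.}
A strict lift with third entry $V$ is pseudo-commutative, so by (1) and (3) it
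must be \eqref{Dmodel}. Since $\nu(V_1)\le1$, Lemma \ref{L:pencil} shows that
\eqref{Dmodel} is strict exactly when \eqref{com} holds. This proves (2).
\end{proof}

\subsection{The model of Sz.-Nagy--Foias type}
From here on Hilbert spaces are separable, as is usual in the Sz.-Nagy--Foias
theory. Let $\Theta$ be an analytic function on $\bD$ whose values are
contractions from $\cD$ to $\cD_*$. It is \textbf{pure} if
$\|\Theta(0)d\|<\|d\|$ for all $d\ne0$. Put
$\Delta_\Theta=(I-\Theta^*\Theta)^{1/2}$ a.e.\ on $\bT$, and
$$
\cR_\Theta=\overline{\Delta_\Theta L^2(\cD)},\qquad
\cK_\Theta=H^2(\cD_*)\oplus\cR_\Theta,\qquad V_\Theta=M_z\oplus M_\zeta .
$$
The map $J_\Theta f=\Theta f\oplus\Delta_\Theta f$ is an isometry from $H^2(\cD)$
into $\cK_\Theta$ with $J_\Theta M_z=V_\Theta J_\Theta$. Let
$\cH_\Theta=\cK_\Theta\ominus\Ran J_\Theta$. We use two classical facts about
single contractions.
\begin{enumerate}
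\item[(NF1)] If $T$ is completely nonunitary (c.n.u.), then its
\textbf{characteristic function}
$$
\Theta_T(z)=\big(-T+zD_{T^*}(I-zT^*)^{-1}D_T\big)\big|_{\cD_T}\colon\cD_T\to\cD_{T^*}
$$
is pure, and there is a unitary $u\colon\cQ\to\cR_{\Theta_T}$ with
$uW_D=M_\zeta u$ and $(I\oplus u)\Pi_D\cH=\cH_{\Theta_T}$. (See
\cite[Sections VI.1--2]{NF}; this formulation is recalled in
\cite[Section 3.2]{BS}.)

\item[(NF2)] If $\Theta$ is pure, then the compression of $V_\Theta$ to
$\cH_\Theta$ is a c.n.u.\ contraction, and $V_\Theta$ is a minimal isometric lift
of it \cite[Theorem VI.3.1]{NF}.
\end{enumerate}

\begin{thm}[{\cite[Theorem 3.2]{BS}}]\label{T:NF}
Let $(A,B,T)$ be a tetrablock contraction with $T$ c.n.u., let $u$ be as in
{\rm(NF1)}, and put $R_{\rm NF}=uR_Du^*$ and $S_{\rm NF}=uS_Du^*$. Then
$$
\big(M_{G_1^*+zG_2}\oplus R_{\rm NF},\ M_{G_2^*+zG_1}\oplus S_{\rm NF},\ V_{\Theta_T}\big)
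$$
lifts $(A,B,T)$ with respect to an isometry with range $\cH_{\Theta_T}$. In
particular, its compression to $\cH_{\Theta_T}$ is unitarily equivalent to
$(A,B,T)$.
\end{thm}

\begin{proof}
Conjugate \eqref{Dmodel} by $I\oplus u$.
\end{proof}

\section{Data sets and unitary invariants}

As in \cite{BS}, the invariants are defined when $T$ is c.n.u. This is the case
of interest, since the unitary part of $T$ splits off a tetrablock unitary from
$(A,B,T)$ \cite{Pal}. Except for the word ``admissible'', the following
terminology is that of \cite{BS}.

\begin{definition}
A \textbf{tetrablock data set} $\Xi=(\Theta,(G_1,G_2),(R,S,M_\zeta))$ consists of
a pure function $\Theta$, two operators $G_1,G_2$ on $\cD_*$, and a tetrablock
unitary $(R,S,M_\zeta)$ on $\cR_\Theta$. We write $\bfV(\Xi)$ for the
corresponding triple \eqref{pencil} on $\cK_\Theta$, and $\bfT(\Xi)$ for its
compression to $\cH_\Theta$.
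\begin{enumerate}
\item[(i)] $\Xi$ is \textbf{admissible} if $\Ran J_\Theta$ is invariant under
$\bfV(\Xi)$, that is, if $\bfV(\Xi)$ lifts $\bfT(\Xi)$.

\item[(ii)] $\Xi$ is \textbf{special} if it is admissible, \eqref{com} holds, and
$\|G_1^*+zG_2\|\le1$ for $|z|\le1$.

\item[(iii)] In the setting of Theorem \ref{T:NF}, the \textbf{characteristic
data set} of $(A,B,T)$ is
$(\Theta_T,(G_1,G_2),(R_{\rm NF},S_{\rm NF},M_\zeta))$.
\end{enumerate}
\end{definition}

Suppose that $\phi\colon\cD\to\cD'$ and $\phi_*\colon\cD_*\to\cD_*'$ are
unitaries with $\phi_*\Theta=\Theta'\phi$. Then
$\phi\Delta_\Theta=\Delta_{\Theta'}\phi$, so applying $\phi$ pointwise gives a
unitary $\omega_\phi\colon\cR_\Theta\to\cR_{\Theta'}$.

\begin{definition}
Two data sets $\Xi$ and $\Xi'$ \textbf{coincide} if there are unitaries
$\phi,\phi_*$ such that
\begin{gather*}
\phi_*\Theta=\Theta'\phi,\qquad \phi_*G_i=G_i'\phi_*\quad(i=1,2),\\
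\omega_\phi R=R'\omega_\phi,\qquad \omega_\phi S=S'\omega_\phi .
\end{gather*}
\end{definition}

Both classification results of \cite{BS} follow from one consequence of
Lemma \ref{L:unique}.

\begin{proposition}\label{P:rigid}
Two admissible data sets $\Xi$ and $\Xi'$ coincide if and only if $\bfT(\Xi)$ and
$\bfT(\Xi')$ are unitarily equivalent.
\end{proposition}

\begin{proof}
If the data sets coincide, the unitary $Z=(I\otimes\phi_*)\oplus\omega_\phi$
intertwines $\bfV(\Xi)$ with $\bfV(\Xi')$ and satisfies
$ZJ_\Theta=J_{\Theta'}(I\otimes\phi)$. It therefore maps $\cH_\Theta$ onto
$\cH_{\Theta'}$ and intertwines the compressions.

Conversely, let $\tau\colon\cH_\Theta\to\cH_{\Theta'}$ be a unitary intertwining
$\bfT(\Xi)$ with $\bfT(\Xi')$. By (NF2) and uniqueness of the minimal isometric
lift, $\tau$ extends to a unitary $Z\colon\cK_\Theta\to\cK_{\Theta'}$ with
$ZV_\Theta=V_{\Theta'}Z$. Both $Z\bfV(\Xi)Z^*$ and $\bfV(\Xi')$ are
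pseudo-commutative lifts of $\bfT(\Xi')$ with third entry $V_{\Theta'}$. By
Lemma \ref{L:unique} they are equal.

The unitary $Z$ maps $\ker V_\Theta^*=\cD_*$ onto $\cD_*'$, and
$\bigcap_nV_\Theta^n\cK_\Theta=\cR_\Theta$ onto $\cR_{\Theta'}$. Hence
$Z=(I\otimes\phi_*)\oplus v$ for some unitaries $\phi_*$ and $v$. The equality of
the two lifts now reads
$$
\phi_*G_i=G_i'\phi_*,\qquad v(R,S,M_\zeta)=(R',S',M_\zeta)v .
$$
Also $Z$ maps $\Ran J_\Theta$ onto $\Ran J_{\Theta'}$. So
$J_{\Theta'}^*ZJ_\Theta$ is a unitary from $H^2(\cD)$ onto $H^2(\cD')$ that
intertwines the shifts, and hence equals $I\otimes\phi$ for a unitary $\phi$. The
first component of $ZJ_\Theta=J_{\Theta'}(I\otimes\phi)$ gives
$\phi_*\Theta=\Theta'\phi$. The second gives
$$
v\Delta_\Theta f=\Delta_{\Theta'}\phi f=\omega_\phi\Delta_\Theta f
\qquad(f\in H^2(\cD)).
$$
Both $v$ and $\omega_\phi$ intertwine multiplication by $\zeta^{-1}$, and the
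functions $\zeta^{-n}\Delta_\Theta f$ are dense in $\cR_\Theta$. Thus
$v=\omega_\phi$, and the data sets coincide.
\end{proof}

\begin{thm}[{\cite[Theorems 4.5 and 4.7]{BS}}]\label{T:invariants}
\leavevmode
\begin{enumerate}
\item Two tetrablock contractions with c.n.u.\ third entries are unitarily
equivalent if and only if their characteristic data sets coincide. This holds for
any choices of the unitaries $u$ in {\rm(NF1)}.

\item If $\Xi$ is a special data set, then $\bfT(\Xi)$ is a tetrablock
contraction with c.n.u.\ third entry, $\bfV(\Xi)$ is a strict tetrablock isometry
that lifts it, and $\Xi$ coincides with the characteristic data set of
$\bfT(\Xi)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{T:NF}, the characteristic data set of $(A,B,T)$ is admissible,
and its compressed triple is unitarily equivalent to $(A,B,T)$. So (1) follows
from Proposition \ref{P:rigid}.

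If $\Xi$ is special, the first entry of $\bfV(\Xi)$ is a contraction, so
$\bfV(\Xi)$ is strict by Lemma \ref{L:pencil}. It lifts $\bfT(\Xi)$ by
admissibility. Hence $\bfT(\Xi)$ is a commuting triple, and $p(\bfT(\Xi))$ is a
compression of $p(\bfV(\Xi))$ for every polynomial $p$, which gives \eqref{vN}.
The third entry of $\bfT(\Xi)$ is c.n.u.\ by (NF2). Finally, apply
Proposition \ref{P:rigid} to $\Xi$ and the characteristic data set of
$\bfT(\Xi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWY} A. A. Abouhajar, M. C. White and N. J. Young,
{\em A Schwarz lemma for a domain related to $\mu$-synthesis},
J. Geom. Anal. \textbf{17} (2007), 717--750.

\bibitem{AY} J. Agler and N. J. Young,
{\em Operators having the symmetrized bidisc as a spectral set},
Proc. Edinb. Math. Soc. \textbf{43} (2000), 195--210.

\bibitem{Ando} T. And\^o,
{\em On a pair of commutative contractions},
Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

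\bibitem{Arv} W. B. Arveson,
{\em Subalgebras of $C^*$-algebras},
Acta Math. \textbf{123} (1969), 141--224.

\bibitem{BS} J. A. Ball and H. Sau,
{\em Dilation theory and functional models for tetrablock contractions},
arXiv:2207.03229.

\bibitem{Bh} T. Bhattacharyya,
{\em The tetrablock as a spectral set},
Indiana Univ. Math. J. \textbf{63} (2014), 1601--1629.

\bibitem{BPS} T. Bhattacharyya, S. Pal and S. Shyam Roy,
{\em Dilations of $\Gamma$-contractions by solving operator equations},
Adv. Math. \textbf{230} (2012), 577--606.

\bibitem{BhS} T. Bhattacharyya and H. Sau,
{\em Explicit and unique construction of tetrablock unitary dilation in a certain case},
arXiv:1412.4363.

\bibitem{BSY} T. Bhattacharyya, S. Shyam Roy and T. Yadav,
{\em The Agler--Young class}, arXiv:1712.00940.

\bibitem{BP} B. Bisai and S. Pal,
{\em A model theory for operators associated with a domain related to $\mu$-synthesis},
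Collect. Math. \textbf{74} (2023).

\bibitem{Douglas} R. G. Douglas,
{\em Structure theory for operators. I},
J. Reine Angew. Math. \textbf{232} (1968), 180--193.

\bibitem{GMPP} A. Gupta, S. Mandal, A. Pal and B. Paul,
{\em Operator theory on domains arising from $\mu$-synthesis: functional models
and rational dilation}, arXiv:2612.00107.

\bibitem{KNPP} D. K. Keshari, S. Nayak, A. Pal and B. Paul,
{\em Functional models for $\Gamma_{E(3;3;1,1,1)}$-contraction,
$\Gamma_{E(3;2;1,2)}$-contraction and tetrablock contraction}, arXiv:2511.01644.

\bibitem{Lebow} A. Lebow,
{\em On von Neumann's theory of spectral sets},
J. Math. Anal. Appl. \textbf{7} (1963), 64--90.

\bibitem{MR} S. Mandal and S. K. Ray,
{\em Failure of rational dilation on the tetrablock via Parrott homomorphisms},
arXiv:2609.37698.

\bibitem{Pal} S. Pal,
{\em Canonical decomposition of a tetrablock contraction and operator model},
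J. Math. Anal. Appl. \textbf{438} (2016), 274--284.

\bibitem{Parrott} S. Parrott,
{\em Unitary dilations for commuting contractions},
Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Sau} H. Sau,
{\em A note on tetrablock contractions},
New York J. Math. \textbf{21} (2015), 1347--1369.

\bibitem{NF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy,
{\em Harmonic Analysis of Operators on Hilbert Space}, second edition,
Springer, New York, 2010.

\end{thebibliography}

\end{document}
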